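\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\er}{\mathbb R}
\newcommand{\zet}{\mathbb Z}
\newcommand{\qu}{\mathbb Q}

\begin{document}

\title[Decompositions of Polish groups into small sets]{A short proof of the decomposition into a Haar null set and a Haar meager set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dole\v{z}al, Rmoutil, Vejnar and Vlas\'ak proved that an uncountable abelian Polish group with a local basis of open subgroups is the union of a Haar null set and a Haar meager set. We give a self-contained proof of this theorem that takes about a page. It needs no subgroups, so it applies to every uncountable abelian Polish group and answers a question of Jab{\l}o\'nska. The same argument works in every Polish group with uncountable center.
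\end{abstract}

\maketitle

\section{Introduction}

Christensen \cite{Christensen} extended the notion of a set of Haar measure zero beyond locally compact groups, and Darji \cite{Darji} found its counterpart for Baire category. Let $G$ be an abelian Polish group. A Borel set $B\subseteq G$ is \emph{Haar null} if some Borel probability measure on $G$ vanishes on all translates $B+g$, $g\in G$. It is \emph{Haar meager} if there is a continuous map $f$ from a nonempty compact metric space $K$ to $G$ such that all the sets $f^{-1}(B+g)$ are meager in $K$. In a non-abelian group one uses the two-sided translates $gBh$ instead. Subsets of such Borel sets go by the same names, but all our sets will be Borel. We refer to \cite{ElekesNagy} for a survey.

The real line is the union of a null set and a meager set, and Jab{\l}o\'nska \cite{Jablonska} asked whether non-locally compact abelian Polish groups split likewise into a Haar null set and a Haar meager set. Dole\v{z}al, Rmoutil, Vejnar and Vlas\'ak obtained such a decomposition for abelian Polish groups whose identity has a local basis of open subgroups \cite[Theorem~25]{DRVV}. This is the theorem we reprove. (The group has to be uncountable, as is implicit in \cite{DRVV}; in a countable group only the empty set is small in either sense.) They also showed that a decomposition of an uncountable closed central subgroup yields one of the whole group \cite[Theorem~22]{DRVV}. Some groups, such as $\zet^\omega$, can be handled quickly by pulling back a decomposition of a locally compact quotient, using \cite[Lemma~2.1]{ElekesPoor}. That shortcut does not give the full theorem (see Example~\ref{E:rationals}).

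The proof in \cite{DRVV} follows the cosets of a chain of open subgroups along a Cantor scheme. It splits into a binary and a ternary case according to the orders of certain elements, and in each case it determines by induction which cosets meet which translates of the set being built. We keep its goal, a set whose translates are all null and comeager on one Cantor space, but replace the construction by a single observation. For a finite set $F$, a maximal set meeting each translate of $F$ at most once must meet each translate of $F-F$. The first property gives the measure estimate and the second gives the category estimate.

The tools are not new. The observation is the one behind Ruzsa's covering lemma \cite{Ruzsa}, and the greedy construction that makes the maximal set Borel is due to Kechris, Solecki and Todorcevic \cite[Propositions~4.2 and~4.5]{KST}. Witnesses built from infinite sums go back to \cite{Christensen} and \cite{Darji}, and our category argument, which varies one summand at a time, is close to those of \cite[Theorem~2]{Jablonska} and \cite[Theorem~5.1]{BanakhJablonska}. What we contribute is their combination. We use no result of these papers as a black box. Apart from the theorems of Fubini, Borel--Cantelli and Baire, the proof relies on two textbook facts: an abelian Polish group has a compatible complete invariant metric \cite[Corollary~1.2.2]{BeckerKechris}, and a Borel subset of a Polish space is either comeager, or meager in some nonempty open set \cite[8.26 and~11.5]{Kechris}.

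Section~2 contains the whole proof, for all uncountable abelian Polish groups. In Section~3 we extend it to groups with uncountable center, which also covers \cite[Theorem~22]{DRVV}. In Section~4 we compare the construction with the earlier ones.

\section{Decompositions of abelian groups}

The following problem is solved in \cite{DRVV} for the classes of groups described above. We are not aware of an earlier solution in general.

\begin{question}[{\cite[Problem~4]{Jablonska}}]
Is every non-locally compact abelian Polish group the disjoint union of a Haar null set and a Haar meager set?
\end{question}

The answer is affirmative, and \cite[Theorem~25]{DRVV} is a special case.

\begin{theorem}\label{T:abelian}
Every uncountable abelian Polish group $G$ contains a Borel set $A$ such that $A$ is Haar null and $G\setminus A$ is Haar meager.
\end{theorem}

The set $A$ will be assembled from sets given by the next lemma.

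\begin{lemma}\label{L:greedy}
Let $G$ be an abelian Polish group and let $F\subseteq G$ be finite and nonempty. Then there is a Borel set $V\subseteq G$ which meets every translate of $F$ in at most one point and every translate of $F-F$ in at least one point.
\end{lemma}

\begin{proof}
Put $E=F-F$, so that $0\in E=-E$. Call a set \emph{independent} if no two distinct points of it differ by an element of $E$. As $E$ is finite, all sufficiently small balls are independent, so $G$ is covered by independent open sets $U_k$, $k\in\omega$. Define Borel sets
\[
W_k=U_k\setminus\bigcup_{j<k}(W_j+E),\qquad V=\bigcup_{k\in\omega}W_k.
\]
Each $W_k$ is independent and misses $W_j+E$ for $j<k$. Hence $V$ is independent, which gives the first property. Each $x\in U_k$ belongs to $W_k$ or to some $W_j+E$. In both cases $x+E$ meets $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:abelian}]
Fix a compatible complete invariant metric on $G$. Being uncountable, $G$ has no isolated points, so for each $n\in\omega$ we can pick a set $F_n$ of $2^n$ points within distance $2^{-n}$ of $0$. Let $V_n$ be given by Lemma~\ref{L:greedy} for $F_n$, and put
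\[
A=\limsup_n V_n=\bigcap_{m\in\omega}\bigcup_{n\geq m}V_n.
\]
Let $K=\prod_{n\in\omega}(F_n\times F_n)$, let $\lambda$ be the product of the uniform probability measures on the factors, and define $f\colon K\to G$ by
\[
f\bigl((a_n,b_n)_{n\in\omega}\bigr)=\sum_{n\in\omega}(a_n-b_n).
\]
The series converges uniformly, so $f$ is continuous.

Fix $g\in G$ and consider the Borel sets $P_n=f^{-1}(V_n+g)$. If only $a_n$ varies, then $f$ runs injectively through a translate of $F_n$. If only the pair $(a_n,b_n)$ varies, then $f$ runs through a translate of $F_n-F_n$. By the choice of $V_n$ we get:
\begin{enumerate}[(i)]
\item when all the other variables are fixed, at most one of the $2^n$ values of $a_n$ gives a point of $P_n$;
\item when all the other variables are fixed, at least one value of $(a_n,b_n)$ gives a point of $P_n$.
\end{enumerate}
We deduce that $f^{-1}(A+g)=\limsup_n P_n$ is (a) $\lambda$-null and (b) comeager in $K$. Since $g$ is arbitrary, the image of $\lambda$ under $f$ then witnesses that $A$ is Haar null, and $f$ witnesses that $G\setminus A$ is Haar meager.

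(a) By (i) and Fubini's theorem, $\lambda(P_n)\leq 2^{-n}$. Apply the Borel--Cantelli lemma.

(b) Otherwise, for some $m$ the Borel set $\bigcup_{n\geq m}P_n$ is not comeager, so it is meager in a nonempty open set $C$. Shrinking $C$, we may assume that it is obtained by fixing the coordinates $0,\dots,n-1$, where $n\geq m$. In particular, $P_n\cap C$ is meager in $C$. The permutations of $F_n\times F_n$, acting on the $n$-th coordinate, give finitely many homeomorphisms of $C$. By (ii), the images of $P_n\cap C$ under these homeomorphisms cover $C$. This contradicts the Baire category theorem.
\end{proof}

\section{Decompositions of non-abelian groups}

Commutativity is needed only for the elements of the sets $F_n$. This gives the conclusion of \cite[Theorem~22]{DRVV} without the assumption that the central subgroup can be decomposed.

\begin{theorem}\label{T:center}
Every Polish group $G$ with uncountable center is the union of a Haar null set and a Haar meager set.
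\end{theorem}

\begin{proof}
The center $Z$ is closed, so it is an uncountable abelian Polish group. Choose $F_n\subseteq Z$, $K$, $\lambda$ and $f\colon K\to Z$ as in the proof of Theorem~\ref{T:abelian}, now written multiplicatively.

Fix $n$ and put $E=F_nF_n^{-1}$. Call a subset of $G$ independent if $uv^{-1}\notin E$ for all distinct $u,v$ in it. As in Lemma~\ref{L:greedy}, cover $G$ by independent open sets $U_k$, and put $W_k=U_k\setminus\bigcup_{j<k}EW_j$ and $V_n=\bigcup_k W_k$. Then $V_n$ is Borel and independent, and $EV_n=G$. Since $F_n$ is central, for every $x\in G$ the set $V_n$ meets $xF_n$ in at most one point and $xE=Ex$ in at least one point.

Let $g,h\in G$. A central element $z$ lies in $gV_nh$ if and only if $g^{-1}h^{-1}z\in V_n$. Hence the Borel sets $P_n=f^{-1}(gV_nh)$ satisfy (i) and (ii), which is all that (a) and (b) use. So for $A=\limsup_n V_n$, every set $f^{-1}(gAh)$ is $\lambda$-null and comeager in $K$.
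\end{proof}

\section{Some notes on the construction}

The proof of \cite[Theorem~25]{DRVV} gives a little more than its statement: the Haar null set is $G_\delta$, and the witness function is the identity on a compact subset of the group. Neither feature is lost in our proof.

\begin{proposition}
In Theorem~\ref{T:abelian} one can arrange that, for some nonempty compact set $L\subseteq G$, the set $(A+g)\cap L$ is comeager in $L$ for every $g\in G$. If $0$ has a local basis of open subgroups, then $A$ can in addition be taken to be $G_\delta$.
\end{proposition}

\begin{proof}
Write $E_n=F_n-F_n$. Choose the sets $F_n$ recursively within distance $r_n$ of $0$, where $r_0=1$, $0<r_{n+1}\leq r_n/2$, and distinct points of $E_n$ are more than $8r_{n+1}$ apart. Any two sums $\sum_{j>n}e_j$ with $e_j\in E_j$ are at distance at most $\sum_{j>n}4r_j\leq 8r_{n+1}$. Hence summation is injective on $\prod_n E_n$, and so it is a homeomorphism onto a compact set $L$. Part (b) of the proof uses only (ii), so it applies to $\prod_n E_n$ in place of $K$. This proves the first assertion.

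For the second, take as the sets $U_k$ in Lemma~\ref{L:greedy} the cosets of an open subgroup $H$ with $H\cap E=\{0\}$. By induction, each $W_k$ is a coset of $H$ or is empty. Thus every $V_n$ is open and $A$ is $G_\delta$.
\end{proof}

Preimages under continuous surjective homomorphisms of Polish groups preserve both Haar null and Haar meager sets \cite[Lemma~2.1]{ElekesPoor}. So the classical decomposition suffices for groups with a non-discrete locally compact quotient, such as $\zet^\omega$ and $\er^\omega$. The groups of \cite[Theorem~25]{DRVV} need not have such a quotient.

\begin{example}\label{E:rationals}
Let $\qu$ be discrete. The group $\qu^\omega$ has a local basis of open subgroups at $0$, but every locally compact quotient of it is discrete.
\end{example}

\begin{proof}
The open subgroups $D_n=\{x\colon x_i=0\text{ for all }i<n\}$ are divisible and form a local basis. Their images $H_n$ in the quotient by a closed subgroup have the same properties. If the quotient is locally compact, then some $H_n$ is compact, so each $H_m$ with $m\geq n$ has finite index in $H_n$. A divisible abelian group has no proper subgroup of finite index. Therefore $H_n=\bigcap_{m\geq n}H_m=\{0\}$, and the quotient is discrete.
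\end{proof}

Without central elements, $V_n$ would have to control all the conjugates of $F_n$ at once, and the greedy construction does not achieve this. We therefore leave the general case open; see \cite{ElekesNagy} for related problems.

\begin{question}
Does Theorem~\ref{T:center} hold for all uncountable Polish groups?
\end{question}

\end{document}
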